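\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bh}{\boldsymbol{h}}

\begin{document}

\title{The definable content of $\mathrm{Ext}$ without its group structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15, 20K35; Secondary 37A20, 20K15, 54H05}
\keywords{Group with a Polish cover, $\mathrm{Ext}$, torsion-free abelian group, cocycle superrigidity, relative property (T), Borel reduction}

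\begin{abstract}
Let $A$ and $B$ be countable torsion-free abelian groups with no free summands. Every Borel-definable homomorphism $\Ext(A,\Z)\to\Ext(B,\Z)$ is induced by a homomorphism $B\to A$. This is due to Bergfalk, Lupini, and Panagiotopoulos in finite rank, and to Casarosa and Lupini in general. We show that the rigidity persists when additivity is dropped. For $m\geq2$, every Borel-definable \emph{map of sets}
\[\Ext(A,\Z)^m/\GL_m(\Z)\longrightarrow\Ext(B,\Z)^m/\GL_m(\Z)\]
is almost everywhere either constant or induced by a homomorphism $B\to A$, which is unique up to sign. There is no restriction on the ranks. We deduce an algebraic criterion for Borel reducibility between these quotients. In finite rank, the Borel complexity of the problem of classifying the extensions of $A$ by $\Z^2$ up to isomorphism over $A$ is by itself a complete invariant of $A$. The same method determines the whole Borel reducibility order among the base-free isomorphism relations for extensions of $\Z[1/p]^d$ by $\Z$.
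\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An extension of a countable abelian group $A$ by $\Z$ is coded by a point in a Polish space of cocycles, and two codes describe equivalent extensions when they differ by a coboundary. The quotient $\Ext(A,\Z)$ therefore carries two structures: it is a group, and it is the set of classes of a Borel equivalence relation. Neither says much about $A$ on its own. If $A$ is torsion-free of finite rank and not free, then the group is divisible, hence described by a list of cardinals, and the equivalence relation is Borel bireducible with $E_0$ whatever $A$ may be. Taken together, however, the two structures determine $A$ up to free summands. We show that very little of the group structure is needed for this. It is enough to know when two pairs of elements differ by a change of basis.

\subsection{The definable content of $\Ext$}

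A homomorphism between quotients of Polish groups is \emph{definable} if it lifts to a Borel map. An abelian group $A$ is \emph{coreduced} if it has no nonzero free summand or, equivalently, if $\Hom(A,\Z)=0$. Bergfalk, Lupini, and Panagiotopoulos \cite[Theorem 1.1]{BLP} proved that, for coreduced torsion-free groups $A$ and $B$ of finite rank, $h\mapsto h^*$ is a bijection from $\Hom(B,A)$ onto the group of definable homomorphisms $\Ext(A,\Z)\to\Ext(B,\Z)$. Lupini \cite{Lup} then identified the category of abelian groups with a Polish cover with the left heart of the category of abelian Polish groups. Working in that setting, Casarosa and Lupini \cite{CL} removed the restriction on the rank, described the essential image of the functor, and treated more general base rings. All of these results concern additive maps.

We consider instead the sets
\[Q_m(A):=\Ext(A,\Z)^m/\GL_m(\Z),\qquad m\geq1,\]
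which have no group operation. Since $\Ext(A,\Z)^m=\Ext(A,\Z^m)$, a point of $Q_m(A)$ is a surjection of abelian groups $E\to A$ with kernel isomorphic to $\Z^m$, taken up to isomorphism over $A$. We call this \emph{fiber-free isomorphism}. Let $F_m(A)$ be the Borel equivalence relation on $m$-tuples of cocycles whose set of classes is $Q_m(A)$. A homomorphism $h\colon B\to A$ induces a map $h^*\colon Q_m(A)\to Q_m(B)$, and $-h$ induces the same map.

When $A$ is coreduced and torsion-free, $\Ext(A,\Z)$ is a quotient of a profinite group. Haar measure then provides a canonical notion of null set in $Q_m(A)$, and of \emph{measurable} map on $Q_m(A)$; see Definition \ref{D:measurable}. Every map with a Borel lift is measurable. Our main result is the following.

\begin{theorem}\label{T:main}
Let $A$ and $B$ be countable coreduced abelian groups, with $A$ torsion-free. Let $m\geq2$ and $1\leq k\leq m$. For every measurable map $f\colon Q_m(A)\to Q_k(B)$, one of the following holds:
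\begin{enumerate}
\item $f$ is almost everywhere constant;
\item $k=m$, and $f=h^*$ almost everywhere for a nonzero homomorphism $h\colon B\to A$, which is unique up to sign.
\end{enumerate}
\end{theorem}

A definable homomorphism $\Ext(A,\Z)\to\Ext(B,\Z)$ induces a measurable map $Q_2(A)\to Q_2(B)$. In this way Theorem \ref{T:main} contains the full faithfulness theorems of \cite{BLP} and, for abelian groups, of \cite{CL}; see Corollary \ref{C:ff}. It also replaces the complete invariant of \cite{BLP}, a group up to definable isomorphism, by a degree in the Borel reducibility order.

\begin{theorem}\label{T:invariant}
Let $A$ and $B$ be nonzero countable coreduced torsion-free abelian groups, and let $m\geq2$.
\begin{enumerate}
\item For $1\leq k\leq m$, we have $F_m(A)\leq_BF_k(B)$ if and only if $k=m$ and $A\cong B/C$ for some coreduced subgroup $C$ of $B$.
\item If $A$ and $B$ have finite rank, then $F_m(A)$ and $F_m(B)$ are Borel bireducible if and only if $A\cong B$.
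\item In any rank, $A\cong B$ if and only if there is a bijection between conull subsets of $Q_m(A)$ and $Q_m(B)$ such that both it and its inverse are measurable and preserve null sets.
\end{enumerate}
\end{theorem}

Free summands do not affect $\Ext$. Hence the bireducibility class of $F_2(\Lambda)$ and the rank of $\Hom(\Lambda,\Z)$ classify all torsion-free abelian groups $\Lambda$ of finite rank up to isomorphism.

These statements are sharp in several respects. Theorem \ref{T:main} fails for $m=1$, it fails for $k=m+1$, and it fails if null sets are replaced by meager sets. Theorem \ref{T:invariant}(2) fails in infinite rank. See Examples \ref{E:one}--\ref{E:infinite}. We do not attempt to classify the additional maps that appear when $k>m$.

\subsection{A cocycle superrigidity framework}

The rigidity theorems of \cite{BLP} for $\Ext$ rest on Baire category, which is of no use here (Example \ref{E:category}). We use cocycle superrigidity, brought into the study of Borel reducibility by Adams and Kechris \cite{AK} and developed by Thomas \cite{Tho} and Coskey \cite{Cos}. If $A$ has rank $r\leq\omega$, then the relevant action is that of $\SL_m(\Z)\ltimes(\Z^r)^m$ on a profinite group. For finite $r$, the untwisting result that we need is due to Ioana \cite[Theorem B]{Ioa}, who also used affine profinite actions to produce uncountably many actions of $\SL_m(\Z)\ltimes\Z^m$ that are not orbit equivalent \cite[Corollary 5.8]{Ioa}. For $r=\omega$, the acting group is not locally compact and the cocycles take values in an uncountable group. We establish a form of relative property (T) for the acting group, and then adapt Furman's proof of Ioana's theorem \cite[Theorem 5.21]{Fur}. Untwisting one coordinate at a time produces the homomorphism $B\to A$ directly. Only the translation subgroup is ever untwisted, and this is why the case $m=2$ is accessible.

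\subsection{Base-free isomorphism and Borel reducibility complexity}

For a prime $p$ and $d\geq1$, let $E_p^d$ be the relation of \emph{base-free isomorphism} of extensions of $\Lambda=\Z[1/p]^d$ by $\Z$, whose set of classes is $\Ext(\Lambda,\Z)/\mathrm{Aut}(\Lambda)$. It is shown in \cite[Theorem 1.3 and Section 8]{BLP} that $E_q^m\not\leq_BE_p^d$ when $m>d$, and also when $p\neq q$ and $m\geq3$. This leaves open the case of distinct primes with $m=2\leq d$, and the case of equal primes with $m<d$. We settle both.

\begin{theorem}\label{T:basefree}
Let $p,q$ be primes and let $m,d\geq1$. Then $E_q^m\leq_BE_p^d$ if and only if either $m=1$, or $p=q$ and $m\leq d$.
\end{theorem}

\subsection{The structure of the paper}

Section \ref{S:prelim} sets up the two covers of $\Ext$ that we use. Section \ref{S:cocycle} contains the untwisting theorem. In Section \ref{S:main} we prove Theorem \ref{T:main}. In Section \ref{S:content} we deduce Theorem \ref{T:invariant} and give the examples. Section \ref{S:basefree} is devoted to Theorem \ref{T:basefree}.

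\section{Preliminaries}\label{S:prelim}

We abbreviate $\Ext(A,\Z)$ to $\Ext(A)$. Countable groups, including $\Q$ and $\Q/\Z$, are discrete, and groups of homomorphisms between them have the topology of pointwise convergence. We refer to \cite{Kec} for descriptive set theory and to \cite{Fuc} for abelian groups.

\subsection{Polish groups and equivalence relations}

Borel homomorphisms between Polish groups are continuous (Pettis), and continuous surjective ones have Borel sections. A non-null measurable subgroup of a compact group is open (Steinhaus).

Let $E$ and $F$ be Borel equivalence relations. We write $E\leq_BF$ if some injection between their sets of classes has a Borel lift. Every hyperfinite relation is Borel reducible to $E_0$, and $E_0$ is Borel reducible to every non-smooth Borel equivalence relation. Orbit relations of Borel actions of $\Z^r$, for $r$ finite, are hyperfinite. So is tail equivalence on sequences of digits, and so is any Borel equivalence relation that contains a hyperfinite one with finite index. For these facts see \cite{DJK,JKL}.

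\subsection{The cover by cocycles}

Let $B$ be a countable abelian group. Let $P_B$ be the free abelian group on $B\setminus\{0\}$ and let $R_B$ be the kernel of $P_B\to B$. Put
\[Y_B:=\Hom(R_B,\Z),\qquad M_B:=\Hom(P_B,\Z).\]
The Polish group $Y_B$ is the group of symmetric normalized cocycles on $B$, and $\Ext(B)$ is the cokernel of the restriction map $M_B\to Y_B$. If $B$ is coreduced then this map is injective, and we regard $M_B$ as a Borel subgroup of $Y_B$. The relation $F_k(B)$ is the orbit relation of $\GL_k(\Z)\ltimes M_B^k$ on $Y_B^k$. For a homomorphism $h\colon B\to A$, the map $h^*\colon\Ext(A)\to\Ext(B)$ has a continuous lift.

Given $\chi\colon B\to\Q/\Z$, lift it to a homomorphism $P_B\to\Q$ and restrict the lift to $R_B$. The class of the result is the image of $\chi$ under the connecting homomorphism
\[\partial\colon\Hom(B,\Q/\Z)\to\Ext(B).\]
This map is natural in $B$ and surjective, and its kernel is the image of $\Hom(B,\Q)$. Choosing the lifted values on the basis of $P_B$ in $[0,1)$ shows that $\partial$ has a Borel lift.

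We identify a homomorphism $\bh\colon B^k\to A^m$ with the $k\times m$ matrix $(h_{ij})$ over $\Hom(B,A)$ for which $\bh^*x=(\sum_jh_{ij}^*x_j)_{i\leq k}$. For integer matrices $\delta,\gamma$ of the appropriate sizes, $(\delta\bh\gamma)^*x=\delta\,\bh^*(\gamma x)$.

\subsection{The profinite cover}\label{SS:profinite}

Let $A$ be countable, coreduced, and torsion-free. Fix a \emph{lattice} in $A$, by which we mean a free subgroup $L$ with $A/L$ torsion. Put
\[K:=\Hom(A/L,\Q/\Z),\qquad N:=\{n\in\Hom(A,\Q):n(L)\subseteq\Z\}\cong\Z^I,\]
where $I$ indexes a basis of $L$. The group $K$ is profinite. Reduction modulo $\Z$ is a continuous homomorphism $N\to K$. It is injective because $A$ is coreduced, and it has dense image because its annihilator in $A/L$ is zero. We suppress this map from the notation. Every $\chi\colon A\to\Q/\Z$ agrees on $L$ with the reduction of some homomorphism $A\to\Q$. Hence $\partial\colon K\to\Ext(A)$ is surjective, with kernel $N$.

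Fix $m\geq1$. The Polish group $G:=\SL_m(\Z)\ltimes N^m$ acts on $X:=K^m$ by $(\gamma,n)x=\gamma x+n$, preserving the Haar probability measure. The dense subgroup $N^m$ acts ergodically, and so does any countable dense subgroup of $N^m$.

\begin{definition}\label{D:measurable}
A subset of $\Ext(A)^m$ or of $Q_m(A)$ is \emph{null} if its preimage in $X$ is Haar null. A map $f$ from a conull subset of $Q_m(A)$ to $Q_k(B)$ is \emph{measurable} if there are a conull Borel set $X_0\subseteq X$ and a Borel map $\hat f\colon X_0\to Y_B^k$ that lifts $f$.
\end{definition}

These notions do not depend on $L$. Indeed, the intersection of two lattices is a lattice, so it suffices to compare $L$ with a lattice $L_0\subseteq L$, with associated groups $K_0\supseteq K$ and $N_0$. The map $N_0\to K_0/K$ is onto. A Borel section of it identifies the measure space $K_0$ with $(K_0/K)\times K$ in such a way that $\partial$ depends only on the second coordinate, and Fubini's theorem applies. Since $\partial$ has a Borel lift, every map $Q_m(A)\to Q_k(B)$ with a Borel lift $Y_A^m\to Y_B^k$ is measurable.

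We will need to \emph{enlarge the lattice}. Let $L'\subseteq A\otimes\Q$ be a group containing $L$ with finite index, and put $A':=A+L'$. Then $A'$ is coreduced and $L'$ is a lattice in it. Restriction to $A$ identifies the associated group $K'$ with an open subgroup of $K$, and $N'$ with an open subgroup of finite index in $N$. It induces the natural surjection $\pi\colon\Ext(A')\to\Ext(A)$. As $X$ is a finite union of $N^m$-translates of $(K')^m$, a subset of $\Ext(A)^m$ is null if and only if its preimage under $\pi$ is null. Two cases will be used.
\begin{enumerate}
\item[(a)] Every open subgroup $U$ of $K$ equals $K'$, where $L'\subseteq A$ is the annihilator of $U$. Here $A'=A$ and $N'=N\cap U$. Every continuous homomorphism $(N\cap U)^m\to\Z$ is evaluation at an element of $(L')^m$.
\item[(b)] Every open subgroup of finite index in $N^m$ contains $(N')^m$ for some $L'$. To see this, divide finitely many basis elements of $L$ by a suitable integer.
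\end{enumerate}

\begin{lemma}\label{L:null}
Let $A$ and $B$ be as in Theorem \ref{T:main}, and let $m,k\geq1$.
\begin{enumerate}
\item If $\bh\colon B^k\to A^m$ is a homomorphism and $\bh^*$ is constant on a non-null subset of $\Ext(A)^m$, then $\bh=0$.
\item Let $h,h'\colon B\to A$ be homomorphisms with $h\neq0$, and let $z\in\Ext(B)^m$. If $(h')^*x+z\in\GL_m(\Z)\,h^*x$ for a non-null set of $x\in\Ext(A)^m$, then $h'=\pm h$ and $z=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set of $x\in X$ with $\bh^*\partial x=0$ is a Borel subgroup containing $N^m$, and one of its cosets is non-null. It is therefore open and dense, so it is all of $X$. Thus, for every $x\in X$, the character $x\circ\bh$ lifts to a homomorphism $v_x\colon B^k\to\Q$, which is unique since $B$ is coreduced. The homomorphism $x\mapsto v_x$ has closed graph, so it is continuous. As $X$ is compact and $\Q$ is discrete and torsion-free, $v_x=0$ for all $x$. For $n\in N^m$ we have $v_n=n\circ\bh$, and $N^m$ separates the points of $A^m$. Hence $\bh=0$.

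(2) For some $\delta\in\GL_m(\Z)$ the equation $\delta h^*x-(h')^*x=z$ holds on a non-null set. By (1), the matrix $\delta h$ is the scalar matrix $h'$, and so $z=0$. Since $\Hom(B,A)$ is torsion-free and $h\neq0$, the matrix $\delta$ is scalar. Hence $\delta=\pm1$.
\end{proof}

Applying (1) to the identity map shows that the points of $Q_m(A)$ are null when $A\neq0$.

\subsection{Cocycles}

A \emph{cocycle} with values in a group $D$ is a Borel map $c\colon G\times X\to D$ such that, for all $g,g'\in G$, we have $c(gg',x)=c(g,g'x)c(g',x)$ for almost every $x$. Identities involving a group element and a point of $X$ are always understood in this way: for each group element, they hold almost everywhere. We will use the following observation twice.

\begin{lemma}\label{L:recurrence}
Suppose that $N^m$ acts on a countable set $S$, and that $w\colon X\to S$ is a Borel map with $w(x+n)=n\cdot w(x)$. Then some point of $S$ has a finite orbit.
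\end{lemma}

\begin{proof}
The distribution of $w$ is an invariant probability measure on $S$, and each of its atoms has a finite orbit.
\end{proof}

\section{Cocycle superrigidity for profinite covers}\label{S:cocycle}

In this section $m\geq2$, and $K,N,X,G$ are as in Section \ref{SS:profinite}. We prove the following extension of Ioana's theorem for these actions to arbitrary rank.

\begin{theorem}\label{T:untwist}
Let $c\colon G\times X\to D$ be a cocycle with values in a countable group. Then there are an open subgroup $U$ of $K$, a Borel map $b\colon U^m\to D$, and a continuous homomorphism $\varphi\colon(N\cap U)^m\to D$ such that
\[c(n,x)=b(x+n)\,\varphi(n)\,b(x)^{-1}\qquad\text{for }n\in(N\cap U)^m\text{ and almost every }x\in U^m.\]
If the restriction of $c$ to $N^m\times X$ takes values in a normal subgroup $D_0$ of $D$, then $b$ and $\varphi$ may be chosen with values in $D_0$.
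\end{theorem}

We begin with the required form of relative property (T). Identify $N^m$ with $\Z^{I\times m}$, with unit vectors $e_{ij}$. Let $\nu$ be the uniform product measure on $\{0,1\}^{I\times m}\subseteq N^m$, and fix a finite generating set $\Sigma$ of $\SL_m(\Z)$. For a continuous unitary representation $\sigma$ of $G$ and a vector $\xi$, put
\[\mathcal E(\xi):=\sum_{\gamma\in\Sigma}\|\sigma(\gamma)\xi-\xi\|^2+\int\|\sigma(n)\xi-\xi\|^2\,d\nu(n).\]

\begin{lemma}\label{L:T}
There is a constant $C$, depending only on $m$ and $\Sigma$, such that $\|\xi-\zeta\|^2\leq C\,\mathcal E(\xi)$, where $\zeta$ is the projection of $\xi$ onto the space of $N^m$-invariant vectors.
\end{lemma}

\begin{proof}
The pair $(\SL_m(\Z)\ltimes\Z^m,\Z^m)$ has relative property (T); see \cite[Theorem 4.2.2]{BHV} for $m=2$ and \cite[Corollary 1.4.16, Theorem 1.7.1]{BHV} for $m\geq3$. So there is $\kappa>0$ with the following property. In every unitary representation of this group without nonzero $\Z^m$-invariant vectors, the squared displacements of a vector $\eta$ under $\Sigma$ and the standard basis of $\Z^m$ add up to at least $\kappa\|\eta\|^2$.

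Let $I$ be an initial segment of the positive integers. For $i\geq0$, let $\mathcal H^i$ be the space of vectors fixed by all $e_{i'j}$ with $i'\leq i$. These elements generate a normal subgroup of $G$, so $\mathcal H^i$ is $G$-invariant. By continuity, $\bigcap_i\mathcal H^i$ is the space of $N^m$-invariant vectors. Thus $\xi=\zeta+\sum_{i\in I}\xi_i$, with $\xi_i\in\mathcal H^{i-1}\ominus\mathcal H^i$. These spaces are orthogonal and invariant, so $\sum_i\mathcal E(\xi_i)\leq\mathcal E(\xi)$.

Let $n'$ be obtained from $n\in\{0,1\}^{I\times m}$ by switching the coordinate $(i,j)$. This operation preserves $\nu$, and $\|\sigma(e_{ij})\xi_i-\xi_i\|=\|\sigma(n)\xi_i-\sigma(n')\xi_i\|$. Therefore
\[\|\sigma(e_{ij})\xi_i-\xi_i\|^2\leq4\int\|\sigma(n)\xi_i-\xi_i\|^2\,d\nu(n).\]
No nonzero vector of $\mathcal H^{i-1}\ominus\mathcal H^i$ is fixed by all of $e_{i1},\dots,e_{im}$. Hence $\kappa\|\xi_i\|^2\leq4m\,\mathcal E(\xi_i)$, and we may take $C=4m/\kappa$.
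\end{proof}

The next proof follows the scheme of \cite[Theorem 5.21]{Fur}, and it extracts intertwiners from invariant vectors as in \cite[Lemma 2.1]{Ioa}.

\begin{proof}[Proof of Theorem \ref{T:untwist}]
For an open subgroup $U$ of $K$, give $X\times U^m\times D$ the product of the two Haar probability measures and counting measure. Let $g=(\gamma,n)$ act by
\[g(x,t,d):=\big(gx,\ \gamma t,\ c(g,x+t)\,d\,c(g,x)^{-1}\big).\]
Since $g(x+t)=gx+\gamma t$, this defines a unitary representation $\sigma$ of $G$ on $L^2(X\times U^m\times D)$. It is Borel, hence continuous. If $\xi$ is the indicator function of $X\times U^m\times\{1\}$, then $\|\sigma(g)\xi-\xi\|^2$ is twice the measure of
\[\{(x,t)\in X\times U^m:c(g,x+t)\neq c(g,x)\}.\]
For fixed $g$ this tends to $0$ as $U$ decreases to $\{0\}$, because translation is continuous for convergence in measure. By dominated convergence, $\mathcal E(\xi)\to0$. By Lemma \ref{L:T} we may fix $U$ for which there is an $N^m$-invariant vector $\zeta$ with $\|\zeta-\xi\|^2<1/100$. Choose a Borel representative of $\zeta$.

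Call a Borel map $\psi\colon X\to D$ a \emph{$t$-intertwiner} if
\begin{equation}\label{eq:intertwiner}
\psi(x+n)=c(n,x+t)\,\psi(x)\,c(n,x)^{-1}\qquad(n\in N^m).
\end{equation}
By ergodicity, two $t$-intertwiners that agree on a non-null set agree almost everywhere. If $\psi$ is a $t$-intertwiner and $\psi'$ is an $s$-intertwiner, then $x\mapsto\psi'(x+t)\psi(x)$ is an $(s+t)$-intertwiner.

The group $N^m$ fixes the coordinate $t$, so for each $t$ it has a continuous representation on $L^2(X\times D)$. For almost every $t$ the slice $\zeta_t$ is invariant under a countable dense subgroup of $N^m$, hence under all of $N^m$. By Markov's inequality there is a compact set $T\subseteq U^m$ of measure greater than $1/2$ such that, for $t\in T$, the slice $\zeta_t$ is invariant and $\|\zeta_t-\xi_t\|^2<3/100$.

Fix $t\in T$. Outside a set of $x$ of measure at most $12/100$, the function $\zeta(x,t,\cdot)$ is at distance less than $1/2$ in $\ell^2(D)$ from the indicator of $\{1\}$. For such $x$ its modulus attains its maximum only at $1$. The set of $x$ for which the maximum is attained at a unique point $\psi_t(x)$ is invariant, hence conull. So $\psi_t$ is a $t$-intertwiner, and it equals $1$ outside a set of measure at most $12/100$.

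We have $T+T=U^m$. Using a Borel section of the addition map $T\times T\to U^m$ and composing intertwiners, we obtain a Borel map $(t,x)\mapsto\psi_t(x)$ on $U^m\times X$ such that every $\psi_t$ is a $t$-intertwiner equal to $1$ outside a set of measure at most $24/100$. Since $3\cdot24/100<1$, the uniqueness of intertwiners gives
\[\psi_{s+t}(x)=\psi_s(x+t)\,\psi_t(x)\]
for all $s,t\in U^m$ and almost every $x$. By Fubini's theorem there is $x_0\in U^m$ for which this holds at $x=x_0$ for almost every $(s,t)$. Put $b(x_0+t):=\psi_t(x_0)$. Then $\psi_s(x)=b(x+s)b(x)^{-1}$ for almost every $(x,s)\in U^m\times U^m$.

Substituting this into \eqref{eq:intertwiner} shows that, for $n\in(N\cap U)^m$, the function $b(x+n)^{-1}c(n,x)b(x)$ takes the same value at $x$ and at $x+s$ for almost every $(x,s)$. It is thus almost everywhere equal to a constant $\varphi(n)$. The cocycle identity makes $\varphi$ a homomorphism. It is Borel by Fubini's theorem, hence continuous.

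In the situation of the last assertion, \eqref{eq:intertwiner} shows that $x\mapsto\psi_t(x)D_0$ is invariant. It equals $D_0$ on a non-null set, hence almost everywhere. We may therefore take all the $\psi_t$ with values in $D_0$, and then $b$ and $\varphi$ have values in $D_0$ too.
\end{proof}

\section{Superrigidity of fiber-free isomorphism}\label{S:main}

Throughout this section, $A,B,m,k$ and $f$ are as in Theorem \ref{T:main}, and $\hat f\colon X_0\to Y_B^k$ is a Borel lift of $f$. We say that $f$ is \emph{free} if, for almost every $x$, the coordinates of $\hat f(x)$ are linearly independent over $\Z$ in $\Ext(B)$. Most of the work goes into the following statement.

\begin{proposition}\label{P:affine}
Suppose that $f$ is free. Then there are an enlargement of the lattice, with associated group $A'$ and map $\pi$, a homomorphism $\bh\colon B^k\to(A')^m$, and $y\in\Ext(B)^k$ such that $f(\pi x)$ is the orbit of $\bh^*x+y$ for almost every $x\in\Ext(A')^m$.
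\end{proposition}

Suppose that $f$ is free, and shrink $X_0$ so that independence holds on all of it. Whenever $x,gx\in X_0$, there is a unique pair $(\delta(g,x),\beta(g,x))$ in $\GL_k(\Z)\ltimes M_B^k$ with
\begin{equation}\label{eq:cocycle}
\hat f(gx)=\delta(g,x)\hat f(x)+\beta(g,x).
\end{equation}
Extended by the identity to the remaining $(g,x)$, this pair is a cocycle. We deal first with $\delta$ and then with $\beta$.

\subsection{The linear part}

The hypothesis $k\leq m$ enters through the following lemma.

\begin{lemma}\label{L:linear}
Let $\varphi\colon\Z^m\to\GL_k(\C)$ be a homomorphism, where $m\geq2$ and $k\leq m$. Suppose that for every $\gamma\in\SL_m(\Z)$ there are $\delta\in\GL_k(\C)$ and $j\geq1$ such that $\varphi(\gamma z)=\delta\varphi(z)\delta^{-1}$ for all $z\in j\Z^m$. Then $\varphi$ has finite image.
\end{lemma}

\begin{proof}
Put $\varphi$ in triangular form, with diagonal characters $\chi_1,\dots,\chi_k$. Let $W$ be the quotient of $\C^\times$ by the roots of unity. By hypothesis, the images of the $\chi_i$ in $\Hom(\Z^m,W)=W^m$ form a finite $\SL_m(\Z)$-invariant set. Each of them is thus fixed by a nonzero power of every elementary matrix. As $W$ is torsion-free, they are all trivial. So there is $j_0\geq1$ such that $\varphi(j_0\Z^m)$ consists of unipotent matrices.

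The map $z\mapsto\log\varphi(j_0z)$ is additive. It extends to a linear map $\Theta\colon\C^m\to\mathfrak{gl}_k(\C)$ whose values are commuting nilpotent matrices. It suffices to show that $\Theta=0$. Consider the algebraic group
\[H:=\{(\gamma,\delta)\in\SL_m(\C)\times\GL_k(\C):\Theta(\gamma z)=\delta\,\Theta(z)\,\delta^{-1}\text{ for all }z\}.\]
Its projection to $\SL_m(\C)$ is Zariski closed and contains $\SL_m(\Z)$, so it is all of $\SL_m(\C)$. By Levi's theorem the induced surjection of Lie algebras splits. We obtain a representation $\rho\colon\mathfrak{sl}_m(\C)\to\mathfrak{gl}_k(\C)$ with
\[[\rho(u),\Theta(z)]=\Theta(uz)\qquad(u\in\mathfrak{sl}_m(\C),\ z\in\C^m).\]
Suppose that $\Theta\neq0$. Then $\rho\neq0$. A nontrivial irreducible representation of $\mathfrak{sl}_m(\C)$ has dimension at least $m$, so $\rho$ is irreducible. But the common kernel of the matrices $\Theta(z)$ is a nonzero proper subspace, and the displayed identity shows that it is $\rho$-invariant. This is a contradiction.
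\end{proof}

\begin{lemma}\label{L:killdelta}
After enlarging the lattice, replacing $f$ by $f\circ\pi$, and changing the lift, we may assume that $\delta(n,x)=1$ for all $n\in N^m$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{T:untwist} to $\delta$, obtaining $U$, $b$, and $\varphi$. By (a) of Section \ref{SS:profinite} we may assume that $U=K$. Replacing $\hat f(x)$ by $b(x)^{-1}\hat f(x)$, we may assume that $\delta(n,x)=\varphi(n)$.

Fix $\gamma\in\SL_m(\Z)$ and put $w(x):=\delta(\gamma,x)$. Since $\gamma(x+n)=\gamma x+\gamma n$, the cocycle identity gives
\[w(x+n)=\varphi(\gamma n)\,w(x)\,\varphi(n)^{-1}.\]
By Lemma \ref{L:recurrence}, there is $\delta_\gamma\in\GL_k(\Z)$ such that $\varphi(\gamma n)=\delta_\gamma\varphi(n)\delta_\gamma^{-1}$ for all $n$ in a subgroup of finite index in $N^m$. Hence, for each $n_0\in N$, Lemma \ref{L:linear} applies to $z\mapsto\varphi(z_1n_0,\dots,z_mn_0)$. The images of these maps generate the abelian group $\varphi(N^m)$, which is therefore torsion. Torsion subgroups of $\GL_k(\Z)$ are finite, so $\ker\varphi$ is open and of finite index. Now enlarge the lattice as in (b) of Section \ref{SS:profinite}, and restrict $\hat f$ to $(K')^m$.
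\end{proof}

\subsection{The translation part}

\begin{proof}[Proof of Proposition \ref{P:affine}]
By Lemma \ref{L:killdelta} we may assume that $\delta(n,x)=1$, and we write $A$ again for the enlarged group. Put $P:=P_B^k$ and $R:=R_B^k$, so that $\hat f(x)\in\Hom(R,\Z)$ and $\beta(g,x)\in\Hom(P,\Z)$. Give $P$ the basis made of $k$ copies of the basis of $P_B$.

We claim that for every basis element $p$ of $P$ there are $a_p\in A^m$ and a Borel map $u_p\colon X\to\Q$ such that
\begin{equation}\label{eq:coordinate}
\beta(n,x)(p)=n(a_p)+u_p(x+n)-u_p(x),\qquad u_p(x)\equiv-x(a_p)\pmod\Z,
\end{equation}
for all $n\in N^m$. Evaluating $\beta$ at the $k$ copies of a single basis element of $P_B$, and pairing the result with $\delta$, gives a cocycle with values in the countable group $\GL_k(\Z)\ltimes\Z^k$. On $N^m$ it takes values in the normal subgroup $\Z^k$. Apply Theorem \ref{T:untwist} and take the coordinate corresponding to $p$. By (a) of Section \ref{SS:profinite}, we obtain an open subgroup $U\leq K$, a Borel map $b\colon U^m\to\Z$, and an element $a_p\in A^m$ annihilated by $U^m$, such that the $\Q$-valued cocycle
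\[\tau(n,x):=\beta(n,x)(p)-n(a_p)\qquad(n\in N^m,\ x\in X)\]
equals $b(x+n)-b(x)$ for $n\in(N\cap U)^m$ and $x\in U^m$. Choose representatives $n_1,\dots,n_l\in N^m$ of the cosets of $U^m$ in $X$, and put
\[u_p(x+n_i):=b(x)+\tau(n_i,x)\qquad(x\in U^m).\]
Then $u_p(x+n_i)\equiv-n_i(a_p)\equiv-(x+n_i)(a_p)$ modulo $\Z$. Given $n\in N^m$, write $n+n_i=n'+n_j$ with $n'\in(N\cap U)^m$. For $x\in U^m$ the cocycle identity gives
\[\tau(n,x+n_i)=\tau(n_j,x+n')+\tau(n',x)-\tau(n_i,x)=u_p(x+n'+n_j)-u_p(x+n_i).\]
This proves the claim.

Extend $p\mapsto a_p$ and $p\mapsto u_p(x)$ to homomorphisms $a\colon P\to A^m$ and $u(x)\colon P\to\Q$, and put
\[w(x):=\hat f(x)-u(x)|_R\in\Hom(R,\Q).\]
By \eqref{eq:cocycle} and \eqref{eq:coordinate}, for every $r\in R$ we have
\[w(x+n)(r)=w(x)(r)+n(a(r)).\]
By Lemma \ref{L:recurrence}, the subgroup $\{n(a(r)):n\in N^m\}$ of $\Q$ is finite, hence zero. So $a(r)=0$. It follows that $-a$ factors through a homomorphism $\bh\colon B^k=P/R\to A^m$. It also follows that $w$ is invariant, hence almost everywhere equal to a constant $w_0$.

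By the congruence in \eqref{eq:coordinate}, $u(x)$ is a lift of the character $x\circ\bh$. Thus $u(x)|_R$ is integer-valued and represents $\partial(x\circ\bh)=\bh^*\partial x$. Consequently $w_0$ is integer-valued, and its class $y\in\Ext(B)^k$ is as required.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T:main}]
The uniqueness of $h$ up to sign is Lemma \ref{L:null}(2). We prove existence in three steps.

\emph{Step 1: the form of the affine map.} Suppose that $f$ is free, and let $A',\pi,\bh,y$ be given by Proposition \ref{P:affine}. If $\bh=0$ then $f$ is almost everywhere constant, so assume that $\bh\neq0$. Let $\gamma\in\SL_m(\Z)$. Since $f(\pi\gamma x)=f(\pi x)$, there is $\delta_\gamma\in\GL_k(\Z)$ such that $\bh^*(\gamma x)+y=\delta_\gamma(\bh^*x+y)$ on a non-null set. Lemma \ref{L:null}(1) yields
\[\bh\gamma=\delta_\gamma\bh,\qquad\delta_\gamma y=y.\]
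The entries of $\bh$ generate a free abelian subgroup of $\Hom(B,A')$. Choose a basis $h_1,\dots,h_l$ of it and write $\bh=\sum_sg_sh_s$. Each $g_s$ is an integer $k\times m$ matrix whose entries have greatest common divisor $1$, and $g_s\gamma=\delta_\gamma g_s$ for all $\gamma$.

The kernel of $g_s$ is a proper $\SL_m(\Z)$-invariant subspace of $\Q^m$, so it is zero. Hence $k=m$ and $\delta_\gamma=g_s\gamma g_s^{-1}$. The lattice $g_s^{-1}\Z^m$ is then $\SL_m(\Z)$-invariant, so it is a rational multiple of $\Z^m$, as one sees by applying elementary matrices. The condition on the entries now gives $g_s\in\GL_m(\Z)$. Moreover $g_1^{-1}g_s$ centralizes $\SL_m(\Z)$, so $g_s=\pm g_1$. Thus $\bh=g_1h$ for some nonzero $h\colon B\to A'$. Finally, $g_1^{-1}y$ is fixed by every elementary matrix, so $y=0$. We conclude that $f\circ\pi=h^*$ almost everywhere on $Q_m(A')$.

\emph{Step 2: descent to $A$.} Let $\chi$ be a character of the finite group $A'/A$, and put $z:=(\partial\chi,0,\dots,0)\in\Ext(A')^m$. Then $\pi z=0$, and translation by $z$ preserves null sets. So $h^*x+h^*z\in\GL_m(\Z)h^*x$ for almost every $x$, and Lemma \ref{L:null}(2) gives $h^*\partial\chi=0$. This means that $\chi\circ h$ lifts to a homomorphism $B\to\Q$. The lift takes values in $[A':A]^{-1}\Z$, so it vanishes because $B$ is coreduced. As $\chi$ was arbitrary, $h(B)\subseteq A$. Regarding $h$ as a map into $A$, we get $f=h^*$ almost everywhere. This proves the theorem for free $f$.

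\emph{Step 3: maps that are not free.} For $x\in X_0$, let $H(x)\leq\Ext(B)$ be the group generated by the coordinates of $\hat f(x)$. It depends only on the $G$-orbit of $x$. The group of integer relations among these coordinates is a Borel function of $x$, with countably many possible values. By ergodicity, $H(x)$ is almost everywhere isomorphic to a fixed group $\Z^r\oplus T$ with $T$ finite. If $r=k$ then $f$ is free. Suppose that $r<k$, and let $e$ be the exponent of $T$.

The group $eH(x)$ is free of rank $r$, and we can choose a basis of it as a Borel function of $x$. If $r\geq1$, this defines a free measurable map from $Q_m(A)$ to $Q_r(B)$. Since $r<m$, that map is almost everywhere constant by Step 1. In all cases, then, $eH(x)$ is almost everywhere equal to a fixed group $H_0$.

Let $S:=\{s\in\Ext(B):es\in H_0\}$, and fix a countable set $Z\subseteq Y_B$ containing one representative of each element of $H_0$. If $v\in Y_B$ represents an element of $S$, then $ev-z\in M_B$ for a unique $z\in Z$. Put
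\[\theta(v):=(z,\ ev-z+eM_B)\in Z\times\Hom(P_B,\Z/e\Z).\]
The map $\theta$ is Borel. Since $Y_B$ is torsion-free, $\theta(v)=\theta(v')$ if and only if $v-v'\in M_B$. So $\theta$ induces an injection of $S$ into a Polish space.

Let $\Omega$ be a finite generating set of $H_0$ that contains $0$. For almost every $x$, the set $\{s\in H(x):es\in\Omega\}$ is a finite subset of $S$ that generates $H(x)$. Its image under $\theta$ is an invariant Borel function of $x$, with values in a standard Borel space of finite sets. It is therefore almost everywhere constant, and so is $H(x)$. Thus $f$ takes only countably many values on a conull set. By ergodicity, $f$ is almost everywhere constant.
\end{proof}

\section{The definable content of fiber-free isomorphism}\label{S:content}

We first check that Theorem \ref{T:main} contains the full faithfulness of definable $\Ext$, with Haar measurable lifts allowed in place of Borel ones.

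\begin{corollary}\label{C:ff}
Let $A$ and $B$ be as in Theorem \ref{T:main}, and let $u\colon\Ext(A)\to\Ext(B)$ be a homomorphism such that $u\circ\partial$ has a Haar measurable lift $K\to Y_B$. Then $u=h^*$ for a unique homomorphism $h\colon B\to A$.
\end{corollary}

\begin{proof}
The map $u\times u$ induces a measurable map $Q_2(A)\to Q_2(B)$. By Theorem \ref{T:main} there are $h\colon B\to A$, possibly zero, and $\delta\in\GL_2(\Z)$ such that $u\times u-\delta h^*$ is constant on a non-null set. The kernel of this homomorphism pulls back to a non-null measurable subgroup of $K^2$ containing $N^2$, which must be $K^2$. Hence $u=(\delta_{11}h)^*$. Uniqueness follows from Lemma \ref{L:null}(1).
\end{proof}

The proof of Theorem \ref{T:invariant} requires one algebraic fact.

\begin{lemma}\label{L:injective}
Let $h\colon B\to A$ be a homomorphism of countable coreduced groups. Then $h^*\colon\Ext(A)\to\Ext(B)$ is injective if and only if $h$ is surjective and $\ker h$ is coreduced.
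\end{lemma}

\begin{proof}
Let $J:=h(B)$, which is coreduced. We have exact sequences
\[0\to\Ext(A/J)\to\Ext(A)\to\Ext(J)\to0,\qquad0\to\Hom(\ker h,\Z)\to\Ext(J)\to\Ext(B).\]
So $h^*$ is injective if and only if $\Ext(A/J)=0$ and $\ker h$ is coreduced. By Stein's theorem, a countable abelian group with vanishing $\Ext(-,\Z)$ is free; see \cite{Fuc}. Since $A/J$ is coreduced, $\Ext(A/J)=0$ holds exactly when $J=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:invariant}]
(1) Suppose that $h\colon B\to A$ is surjective with coreduced kernel. Then $h^*$ is injective on $\Ext(A)$, hence on $Q_m(A)$, and so $F_m(A)\leq_BF_m(B)$. Conversely, let $f\colon Q_m(A)\to Q_k(B)$ be an injection with a Borel lift. Points of $Q_m(A)$ are null, so $f$ is not almost everywhere constant. By Theorem \ref{T:main}, $k=m$ and $f=h^*$ almost everywhere for some $h\colon B\to A$. Let $z\in\Ext(A)^m$ satisfy $h^*z=0$. For almost every $x$ we have $f(x+z)=f(x)$, and so $x+z\in\GL_m(\Z)x$. Lemma \ref{L:null}(2), applied to the identity map of $A$, gives $z=0$. Now apply Lemma \ref{L:injective}.

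(2) If the two relations are bireducible, then by (1) each of $A$ and $B$ is a quotient of the other. They therefore have the same rank, and a surjection between torsion-free groups of the same finite rank is an isomorphism. The converse is clear.

(3) An isomorphism induces such a bijection. Conversely, given such a bijection, neither it nor its inverse is almost everywhere constant. They therefore agree almost everywhere with $h^*$ and $(h')^*$, for some $h\colon B\to A$ and $h'\colon A\to B$. Since null sets are preserved, $(hh')^*$ and $(h'h)^*$ are the identity almost everywhere on $Q_m(A)$ and on $Q_m(B)$, respectively. By Lemma \ref{L:null}(2), $hh'=\pm1$ and $h'h=\pm1$.
\end{proof}

The following examples show that the hypotheses of Theorems \ref{T:main} and \ref{T:invariant} are needed.

\begin{example}[$m=1$]\label{E:one}
Let $A\neq0$ be coreduced and torsion-free, of finite rank $r$. By the Lusin--Novikov theorem, $F_1(A)$ is bireducible with the orbit relation of $\{\pm1\}\ltimes\Z^r$ on $K$. This relation is hyperfinite. It is ergodic with null classes, so it is not smooth. Thus all these $F_1(A)$ are bireducible. In particular there is an injection $Q_1(\Z[1/2])\to Q_1(\Z[1/3])$ with a Borel lift, although $\Hom(\Z[1/3],\Z[1/2])=0$.
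\end{example}

\begin{example}[$k=m+1$]
Let $A=\Z[1/2]$ and $B=\Z[1/6]$, so that $\Hom(B,A)=0$. Then $\Ext(A)=\Z_2/\Z$ and $\Ext(B)=(\Z_2\times\Z_3)/\Z$. For $x\in\Z_2^m$ put
\[\hat f(x):=\big((x_1,0),\dots,(x_m,0),(1,0)\big).\]
For $\gamma\in\GL_m(\Z)$ and $n\in\Z^m$ we have $\hat f(\gamma x+n)=\left(\begin{smallmatrix}\gamma&n\\0&1\end{smallmatrix}\right)\hat f(x)$. So $\hat f$ induces a measurable map $Q_m(A)\to Q_{m+1}(B)$. The map $\Z_2\to\Ext(B)$ given by $t\mapsto(t,0)$ is injective. Hence the induced map is countable-to-one, and in particular it is not almost everywhere constant.
\end{example}

\begin{example}[Baire category]\label{E:category}
Every countable Borel equivalence relation on a Polish space is hyperfinite on an invariant comeager Borel set \cite[Theorem 12.1]{KM}. Let $A=\Z[1/2]$ and $B=\Z[1/3]$. It follows that, for every $m$, the restriction of the orbit relation of $\GL_m(\Z)\ltimes\Z^m$ to a comeager subset of $\Z_2^m$ is Borel reducible to $E_0$, and hence to $F_m(B)$. Such a reduction is not constant on a comeager set, and yet $\Hom(B,A)=0$.
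\end{example}

\begin{example}[Infinite rank]\label{E:infinite}
Since $\Ext(\Q,\Z[1/2])\neq0$, there is a non-split extension $0\to\Z[1/2]\to C\to\Q\to0$. The group $C$ is torsion-free and coreduced. It contains no copy of $\Q$, as such a copy would split the extension. Let $A$ be the direct sum of countably infinitely many copies of $C$, and let $B:=A\oplus\Q$. Then $A\cong B/\Q$ and $B\cong A/\Z[1/2]$. By Theorem \ref{T:invariant}(1), $F_m(A)$ and $F_m(B)$ are bireducible for all $m\geq2$. But $A\not\cong B$, because only $B$ contains a copy of $\Q$.
\end{example}

\section{Affine actions and Borel reduction complexity}\label{S:basefree}

As in \cite[Section 8]{BLP}, we identify $E_p^d$, up to Borel bireducibility, with the orbit relation of $\GL_d(\Z[1/p])\ltimes\Z[1/p]^d$ on $\Q_p^d$. We prove the two directions of Theorem \ref{T:basefree} separately.

\subsection{Obstructions to reducibility}

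The first step below is a version of the reduction to free actions used in \cite{Tho,Cos,BLP}. The passage to a continuous homomorphism of compact groups is in the spirit of \cite[Lemma 2.3]{Cos}.

\begin{proposition}\label{P:obstruction}
If $m\geq2$ and $E_q^m\leq_BE_p^d$, then $p=q$ and $m\leq d$.
\end{proposition}

\begin{proof}
Take $A=\Z[1/q]$ and $L=\Z$, so that $X=\Z_q^m$ and $G=\SL_m(\Z)\ltimes\Z^m$. A Borel reduction restricts to a countable-to-one Borel map $f\colon X\to\Q_p^d$. The $\Q$-span of $1$ and the coordinates of $f(x)$ depends only on the $G$-orbit of $x$. Its dimension is almost everywhere equal to a constant $r+1\leq d+1$. Choose, as a Borel function of $x$, a basis
\[y(x)=(y_1(x),\dots,y_r(x),1)\in\Q_p^{r+1}\]
of this span. The map $y$ is countable-to-one. We have $y(gx)=c(g,x)y(x)$ for a unique $c(g,x)\in\GL_{r+1}(\Q)$ with last row $(0,\dots,0,1)$, and $c$ is a cocycle. Apply Theorem \ref{T:untwist} and replace $y$ by $b^{-1}y$. We obtain $U=q^j\Z_q$ and a countable-to-one map $y$, defined on a conull subset of $U^m$, such that
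\[y(x+n)=\varphi(n)y(x)\qquad(n\in q^j\Z^m).\]

Let $V$ be the smallest subspace of $\Q_p^{r+1}$ that contains $y(x)$ for almost every $x$. It is invariant under $\varphi$. Suppose that $n_i\in q^j\Z^m$ tends to $0$ in $\Z_q^m$. Then $y(\,\cdot+n_i)\to y$ in measure, hence almost everywhere along a subsequence. The values of $y$ on any conull set span $V$, so $\varphi(n_i)|_V\to1$ along this subsequence. It follows that $n\mapsto\varphi(n)|_V$ is continuous for the $q$-adic topology. It therefore extends to a continuous homomorphism $\Phi\colon U^m\to\GL(V)$. The function $\Phi(x)^{-1}y(x)$ is invariant under $q^j\Z^m$, so
\[y(x)=\Phi(x)v\quad\text{almost everywhere}\]
for a fixed $v\in V$.

Let $S\leq U^m$ be the stabilizer of $v$, a closed subgroup. By Fubini's theorem, for almost every $x$ we have $y(x+s)=y(x)$ for Haar almost every $s\in S$. Since $y$ is countable-to-one, the Haar measure of $S$ has an atom. So $S$ is finite, and hence trivial, as $U^m$ is torsion-free. In particular, $\Phi$ embeds the infinite pro-$q$ group $U^m$ in $\GL(V)$. Since $\GL(V)$ has an open pro-$p$ subgroup, $p=q$.

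On a small open subgroup of $U^m$, the map $\Theta:=\log\Phi$ is defined, satisfies $\exp\Theta=\Phi$, and is continuous and additive. It is therefore $\Z_p$-linear. Each $\Phi(x)$ preserves the last coordinate on $V$, so $x\mapsto\Theta(x)v$ takes values in $\Q_p^r\times\{0\}$. If $\Theta(x)v=0$ then $\Phi(x)v=v$, and so $x=0$. Thus a free $\Z_p$-module of rank $m$ embeds linearly in $\Q_p^r$, and $m\leq r\leq d$.
\end{proof}

\subsection{Constructing reductions}

\begin{proposition}\label{P:reduction}
If $m\leq d$, then $E_p^m\leq_BE_p^d$.
\end{proposition}

\begin{proof}
Put $\mathcal O:=\Z[1/p]$ and $W:=\Q_p/\mathcal O$, so that the classes of $E_p^m$ are the orbits of $\GL_m(\mathcal O)$ on $W^m$. The torsion submodule of $W$ is the countable module $\Q/\mathcal O$. Each finitely generated submodule of it is finite, and is the kernel of multiplication by its order on $W$. For $r\geq0$, let $S_r$ be the restriction of $E_p^r$ to the tuples that are linearly independent in $W$; the relation $S_0$ has a single class.

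Since $\mathcal O$ is a principal ideal domain, every orbit in $W^m$ contains a tuple $(x,s)$ with $x\in W^r$ independent and $s\in W^{m-r}$ torsion. Such a tuple can be chosen in a Borel way. A matrix taking $(x,s)$ to another such tuple $(x',s')$ must be block upper triangular. Let $e$ be the order of the module generated by $s$. It follows that $(x,s)$ and $(x',s')$ lie in the same orbit if and only if they have the same $r$ and
\[s'\in\GL_{m-r}(\mathcal O)\,s,\qquad ex'\in\GL_r(\mathcal O)\,ex.\]
Hence $E_p^m$ splits into countably many invariant Borel pieces, indexed by $r$ and by the orbit of $s$. The maps $(x,s)\mapsto ex$ and $x\mapsto(x/e,s)$, with the division carried out in $\Q_p$, show that each piece is bireducible with the corresponding $S_r$. There is one piece with $r=m$. For each $r<m$ there are infinitely many pieces, since $e$ can be any positive integer prime to $p$. When $m<d$ we can therefore reduce distinct pieces of $E_p^m$ to distinct pieces of $E_p^d$.
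\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{T:basefree}]
By Propositions \ref{P:obstruction} and \ref{P:reduction}, it only remains to show that $E_q^1\leq_BE_p^1$. Two elements of $\Q_q\setminus\Z[1/q]$ are congruent modulo $\Z[1/q]$ if and only if their digits agree from some place on. Multiplication by $q$ shifts the digits. So, away from the single class $\Z[1/q]$, the relation $E_q^1$ contains tail equivalence of digit sequences with index at most $2$, the index coming from $x\mapsto-x$. It is therefore hyperfinite, as stated in \cite[Theorem 1.3]{BLP}. The restriction of $E_p^1$ to $\Z_p$ is ergodic with null classes, so $E_p^1$ is not smooth. Hence $E_q^1\leq_BE_0\leq_BE_p^1$.
\end{proof}

\end{document}
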